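\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,bm,dsfont,enumerate,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\one}{\mathds{1}}

\title{A short proof of the phase transition at one-half for step-reinforced random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Qin's classification of step-reinforced random walks in $\RR^d$ into recurrent and transient ones. For reinforcement parameters up to $1/2$, every case follows from one two-sided estimate for the probability of being in a fixed ball. The proof needs only a finite second moment, so it also confirms a conjecture of Bertoin on recurrence in the plane.
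\end{abstract}
\maketitle

\section{General introduction}

\subsection{The model and background}

A step-reinforced random walk draws its steps by a rule that goes back to Simon \cite{Simon}: each step is either new or a copy of a randomly chosen earlier step. When the new steps are those of simple random walk on $\ZZ^d$, one obtains an elephant random walk (ERW) \cite{ST,BL}.

\begin{definition}[SRRW]
Let $\alpha\in[0,1)$ and let $\mu$ be a probability measure on $\RR^d$. Take independent random variables $(\bm\Theta_i)_{i\ge1}$, $(\xi_i)_{i\ge2}$, $(U_i)_{i\ge2}$, where $\bm\Theta_i$ has law $\mu$, $\xi_i$ is Bernoulli with mean $\alpha$, and $U_i$ is uniform on $\{1,\dots,i-1\}$. Put $\xi_1:=0$ and
$$
\bm X_i:=\begin{cases}\bm\Theta_i&\text{if }\xi_i=0,\\ \bm X_{U_i}&\text{if }\xi_i=1,\end{cases}
\qquad\qquad \bm S_n:=\bm X_1+\dots+\bm X_n .
$$
We call $\bm S$ the step-reinforced random walk (SRRW) with parameter $\alpha$ and step distribution $\mu$. We write $\FF_n$ for the $\sigma$-algebra generated by the $\bm\Theta_i,\xi_i,U_i$ with $i\le n$.
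\end{definition}

Qin \cite{Qin} determined when this walk is recurrent, by a long analysis in which dimensions $1$, $2$ and $d\ge3$ each require their own Lyapunov functions. Our aim is to show that \emph{the classical method of counting visits to a ball gives the whole classification}, although the walk is not Markovian.

\subsection{Main results}

\begin{definition}
The walk is recurrent if there is an $r>0$ such that $\liminf_n\|\bm S_n\|\le r$ a.s., and transient if $\|\bm S_n\|\to\infty$ a.s. It is genuinely $d$-dimensional if the support of $\mu$ spans $\RR^d$. Assumption $A(s)$ means that $\EE\|\bm X_1\|^s<\infty$ and $\EE\bm X_1=\bm0$.
\end{definition}

\begin{theorem}\label{main}
Consider a genuinely $d$-dimensional SRRW with $\alpha\in[0,1)$, under Assumption $A(2)$.
\begin{enumerate}[(i)]
\item If $d=1$ and $\alpha\le1/2$, or if $d=2$ and $\alpha<1/2$, then $\bm S$ is recurrent.
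\item In every other case $\bm S$ is transient, and
$$
\lim_{n\to\infty}\frac{\log\|\bm S_n\|}{\log n}=\max\Big\{\alpha,\frac12\Big\}\quad\text{a.s.}
$$
\end{enumerate}
\end{theorem}

This contains all five assertions of \cite[Theorem 1.1]{Qin}, as well as the escape rate in \cite[Proposition 1.3]{Qin} (numbering of the arXiv version). There, the cases with $d\ge2$ and $\alpha\le1/2$ are proved under $A(2+\delta)$. That $A(2)$ suffices for planar recurrence is a conjecture of Bertoin, recorded in \cite[Section 1.2]{Qin}; we know of no earlier proof.

The main step is the following estimate. For $\alpha\le1/2$ and $1\le m<n$, let
$$
v(m,n):=\begin{cases}n-m&\text{if }\alpha<1/2,\\ n\log(n/m)&\text{if }\alpha=1/2,\end{cases}
\qquad\qquad
Q_m:=\max\Big\{d,\ \frac1m\sum_{i=1}^m\|\bm X_i\|^2\Big\}.
$$

\begin{proposition}\label{return}
Suppose that $\alpha\le1/2$ and that $\mu$ is centered with identity covariance matrix. There are a closed ball $B$ centered at the origin and a constant $C$ such that, for all $1\le m<n$,
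\begin{equation}\label{upper}
\PP(\bm S_n\in B\mid\FF_m)\le C\,v(m,n)^{-d/2}.
\end{equation}
Moreover, for each $K>0$ there are constants $c_K>0$ and $\ell_K$ such that, whenever $n-m\ge\ell_K$,
\begin{equation}\label{lower}
\PP(\bm S_n\in B\mid\FF_m)\ge c_K\,v(m,n)^{-d/2}
\quad\text{on }\big\{Q_m\le K,\ (n/m)^{2\alpha}\|\bm S_m\|^2\le Kv(m,n)\big\}.
\end{equation}
\end{proposition}

\subsection{Previous results on step-reinforced random walks}

For the multidimensional ERW, the classification is due to Qin \cite{QinERW}. Curien and Laulin \cite{CL} then found a short proof of planar recurrence for the ERW by comparing it with simple random walk. For general $\mu$, the proof in \cite{Qin} combines Lyapunov functions with a rate in the law of large numbers, exit time bounds, a quasi-martingale argument, and the law of the iterated logarithm of Hu and Zhang \cite{HZ}. None of these is used below.

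We do use the representation of the walk through percolation on a random recursive tree, due to K\"ursten \cite{Kursten} and Businger \cite{Businger}, and the standard martingale of the model \cite{Bercu,Bertoin,BR}. The work closest to ours is by Peres and Qin. In \cite{PQ1} they use the isolated vertices of the percolated tree to bound the probability of a ball by $Cn^{-d/2}$. This is a short proof of transience for $d\ge3$, and it needs no moments. In \cite{PQ2} they combine Fourier analysis with clusters of many sizes to study mixing on cycles. Our upper bound \eqref{upper} rests on the same ideas. What we add is the sharp logarithmic factor in \eqref{upper} at $\alpha=1/2$, the matching lower bound \eqref{lower}, and the deduction of the remaining cases from these two bounds.

The other ingredients are classical. Test functions with compactly supported Fourier transform are the usual device for local limit theorems \cite{Stone,Breiman}, and the argument for the escape rate is that of Dvoretzky and Erd\H{o}s \cite{DE}. For $\alpha>1/2$ we follow \cite{Qin} in using the limiting cluster sizes, but conclude by a zero-one law.

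\subsection{Organization of the paper}

Section \ref{secover} contains three moment computations and the idea of the proof. Section \ref{secproofs} treats $\alpha>1/2$, proves Proposition \ref{return}, and derives from it recurrence and the escape rate for $\alpha\le1/2$.

\section{Overview and introduction to the proofs}\label{secover}

\subsection{Notation and some preliminary results}

Until Section \ref{secend}, $\mu$ is centered with identity covariance matrix. Positive constants $c,C$ depend only on $\alpha$ and $\mu$ unless stated otherwise, and may change at each occurrence. We write $x\asymp y$ for $cy\le x\le Cy$. Besides basic facts on $L^2$ martingales, we use two standard results.
\begin{itemize}
\item \emph{L\'evy's 0-1 law.} If $(\mathcal H_n)$ is a filtration and $A\in\sigma(\bigcup_n\mathcal H_n)$, then $\PP(A\mid\mathcal H_n)\to\one_A$ a.s.
\item \emph{McDiarmid's inequality} \cite{McD}. If $V$ is a function of $\ell$ independent variables, and changing one of them changes $V$ by at most $b$, then $\PP(|V-\EE V|\ge t)\le2\exp(-2t^2/(\ell b^2))$.
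\end{itemize}

Let
$$
a_n:=\prod_{k=1}^{n-1}\Big(1+\frac\alpha k\Big)\asymp n^\alpha,\qquad \bm M_n:=\frac{\bm S_n}{a_n}.
$$
For $\alpha\le1/2$, $1\le m<n$ and $\ell=n-m$, we have
\begin{equation}\label{vfacts}
\sum_{i=m+1}^n\Big(\frac{a_n}{a_i}\Big)^2\asymp v(m,n),\qquad \ell\le v(m,n)\le\frac{n\ell}{m}\le2\ell^2 .
\end{equation}
For $\alpha=1/2$, the first relation follows from $1/i\asymp\log(i/(i-1))$. For $\alpha<1/2$, the terms $(n/i)^{2\alpha}$ are at least $1$ and non-increasing in $i$, and their average over $1\le i\le n$ is bounded. The second relation follows from $1-1/x\le\log x\le x-1$.

\begin{lemma}\label{mart}
$(\bm M_n)$ is a martingale, and for $1\le m<n$,
$$
\EE(\|\bm M_n\|^2\mid\FF_m)\le\|\bm M_m\|^2+Q_m\sum_{i=m+1}^na_i^{-2}.
$$
In particular, $\EE\|\bm M_n\|^2\le C\sum_{i\le n}a_i^{-2}$.
\end{lemma}

\begin{proof}
Since $\EE(\bm X_i\mid\FF_{i-1})=\alpha\bm S_{i-1}/(i-1)$, we have $\bm M_i-\bm M_{i-1}=(\bm X_i-\EE(\bm X_i\mid\FF_{i-1}))/a_i$. By induction on $i>m$,
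$$
\EE(\|\bm X_i\|^2\mid\FF_m)=(1-\alpha)d+\frac{\alpha}{i-1}\sum_{j<i}\EE(\|\bm X_j\|^2\mid\FF_m)\le Q_m .
$$
Now use the orthogonality of martingale increments. For the last claim, take $m=1$.
\end{proof}

\subsection{Connection to random recursive trees}

Join $j$ to $U_j$ whenever $\xi_j=1$. This defines a forest on the positive integers, and we let $\GG$ be the $\sigma$-algebra generated by all the pairs $(\xi_j,U_j)$. The root of a cluster is its smallest vertex. Let $w_{i,n}$ be the number of vertices $j\le n$ in the cluster with root $i$, with $w_{i,n}=0$ if $\xi_i=1$. Each step is a copy of the step at its root, so
\begin{equation}\label{forest}
\bm S_n=\sum_{i=1}^nw_{i,n}\bm\Theta_i,\qquad \sum_{i=1}^n\|\bm X_i\|^2=\sum_{i=1}^nw_{i,n}\|\bm\Theta_i\|^2,\qquad\sum_{i=1}^nw_{i,n}=n .
\end{equation}
The $\bm\Theta_i$ are independent of $\GG$. Also, $w_{i,n}$ depends only on the pairs $(\xi_j,U_j)$ with $i\le j\le n$.

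\begin{lemma}\label{cluster}
For each $i$, the process $(w_{i,n}/a_n)_{n\ge i}$ is a martingale, and
$$
\EE(w_{i,n}\mid\xi_i=0)=a_n/a_i,\qquad \EE(w_{i,n}^2\mid\xi_i=0)\le2(a_n/a_i)^2 .
$$
\end{lemma}

\begin{proof}
A cluster of size $w$ at time $n$ gains the vertex $n+1$ with probability $\alpha w/n$. In conditional expectation, $w$ is therefore multiplied by $1+\alpha/n$, and $w(w+1)$ by $1+2\alpha/n\le(1+\alpha/n)^2$. At time $i$ these two quantities equal $1$ and $2$ if $\xi_i=0$.
\end{proof}

The next lemma is a weak form of the law of large numbers in \cite{HZ}. We prove it by Kolmogorov's truncation.

\begin{lemma}\label{Qbound}
If $\alpha\le1/2$, then $\sup_nQ_n<\infty$ a.s.
\end{lemma}

\begin{proof}
Let $H_i:=\min\{\|\bm\Theta_i\|^2,i\}$ and $R_n:=\sum_{i\le n}w_{i,n}(H_i-\EE H_i)$. By \eqref{forest},
$$
\frac1n\sum_{i=1}^n\|\bm X_i\|^2\le\frac{R_n}{n}+d+\sum_{i\ge1}\big(\|\bm\Theta_i\|^2-H_i\big).
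$$
By the Borel--Cantelli lemma, the last sum a.s. has finitely many nonzero terms. Lemma \ref{cluster} gives $\EE R_n^2\le C\sum_{i\le n}(n/i)\EE H_i^2$. Hence
$$
\sum_{n\in\{1,2,4,\dots\}}\frac{\EE R_n^2}{n^2}\le C\sum_{i\ge1}\frac{\EE H_i^2}{i^2}\le C\,\EE\|\bm\Theta_1\|^2<\infty .
$$
So $Q_n$ is a.s. bounded along the powers of $2$. This suffices because $nQ_n$ is non-decreasing.
\end{proof}

\subsection{Counting visits to a ball}

Given the forest, $\bm S_n$ is a sum of independent vectors. To prove Proposition \ref{return}, we single out the clusters born after time $m$ whose size is at most $(n-m)^{1/5}$. They are small enough to obey a concentration inequality and a local limit theorem, and yet they carry a variance of order $v(m,n)$. About the rest of the sum we need only a second moment bound.

Next, the expected number of visits to $B$ is roughly the probability of a first visit times the expected number of visits that follow it. An upper bound on the second factor gives recurrence, and a lower bound gives escape. For example, let $d=2$ and $\alpha=1/2$. The mean number of visits during $[N,3N]$ is $O(1/\log N)$. A walk that comes within distance $N^\beta$ of the origin during $[N,2N]$, where $\beta<1/2$, goes on to make at least of order $\log N$ visits on average. Such an approach thus has probability $O(1/\log^2N)$, which is summable over dyadic $N$.

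\section{Proofs of the main results}\label{secproofs}

\subsection{Proof for the superdiffusive regime}

\begin{proposition}\label{super}
If $\alpha>1/2$, then $\bm S_n/a_n$ converges a.s. to a nonzero limit.
\end{proposition}

\begin{proof}
By Lemmas \ref{mart} and \ref{cluster}, the martingales $\bm M_n$ and $w_{i,n}/a_n$ are bounded in $L^2$. Let $\bm W$ and $\rho_i$ be their limits, a.s. and in $L^2$. By Lemma \ref{cluster} and the Cauchy--Schwarz inequality, $\PP(\rho_i>0)\ge(1-\alpha)/2$. Since $\rho_i$ is independent of $\FF_{i-1}$, for $i\ge k\ge2$ we get
$$
\PP(\rho_j>0\text{ for some }j\ge k\mid\FF_{i-1})\ge(1-\alpha)/2 .
$$
Letting $i\to\infty$ in L\'evy's 0-1 law, we see that a.s. infinitely many $\rho_j$ are positive.

By \eqref{forest}, $\bm W-\rho_i\bm\Theta_i$ is determined by $\GG$ and $(\bm\Theta_j)_{j\ne i}$. Given these, if $\rho_i>0$, then only one value of $\bm\Theta_i$ makes $\bm W$ vanish. With $q:=\sup_{\bm x}\mu(\{\bm x\})<1$, it follows that
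$$
\PP(\bm W=\bm0\mid\GG,\bm\Theta_1,\dots,\bm\Theta_{i-1})\le q\quad\text{on }\{\rho_i>0\}.
$$
The left side converges a.s. to $\one_{\{\bm W=\bm0\}}$, and it is at most $q$ infinitely often. So $\bm W\ne\bm0$ a.s.
\end{proof}

\subsection{Return probabilities: Proposition \ref{return}}

In this subsection $\alpha\le1/2$ and $1\le m<n$. We write $\ell:=n-m$, $L:=\ell^{1/5}$, $v:=v(m,n)$, and
$$
V(k):=\sum_{i=m+1}^nw_{i,n}^2\one_{\{w_{i,n}\le k\}} .
$$
Thus $V(1)$ is the number of vertices in $(m,n]$ that are isolated at time $n$.

\begin{lemma}\label{small}
There are constants $c_1,C_1>0$ such that, for all large $\ell$ and all $m$, the event
$$
\mathcal E:=\{V(1)\ge\ell/8,\ \ c_1v\le V(L)\le C_1v\}
$$
has probability at least $1-4e^{-L/512}$.
\end{lemma}

\begin{proof}
We first estimate the means. Since $1-\alpha/j\ge j/(j+1)$,
$$
\EE V(L)\ge\EE V(1)=(1-\alpha)\sum_{i=m+1}^n\prod_{j=i}^{n-1}\Big(1-\frac\alpha j\Big)\ge\frac12\sum_{i=m+1}^n\frac in\ge\frac\ell4 .
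$$
Lemma \ref{cluster} and \eqref{vfacts} give $\EE V(L)\le Cv$. For the reverse bound, let $m':=\max\{m,\lfloor n^{3/4}\rfloor\}$, so that $v(m',n)\ge v/4$ for large $\ell$. Let $m'<i\le n$. Then $n/i\le2\ell^{1/4}$, because either $n\le2m$ or $n\le2\ell$. Hence $b:=a_n/a_i\le C\ell^{1/8}\le L/4$ for large $\ell$, and Lemma \ref{cluster} gives
$$
\EE\big(w_{i,n}\one_{\{w_{i,n}\le L\}}\mid\xi_i=0\big)\ge b-\frac{2b^2}{L}\ge\frac b2 .
$$
By Jensen's inequality and \eqref{vfacts}, $\EE V(L)\ge\frac18\sum_{i=m'+1}^n(a_n/a_i)^2\ge cv$. So $\EE V(L)\asymp v$.

Now let $k\in\{1,L\}$. The variable $V(k)$ is a function of the $\ell$ independent pairs $(\xi_j,U_j)$, $m<j\le n$. Changing one pair deletes at most one edge and adds at most one edge. Each of these two operations splits a cluster in two or merges two clusters, and so changes $V(k)$ by at most $2k^2$. Since $\EE V(k)\ge\ell/4$, McDiarmid's inequality gives
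$$
\PP\big(|V(k)-\EE V(k)|\ge\tfrac12\EE V(k)\big)\le2\exp\Big(-\frac{2(\ell/8)^2}{\ell\,(4L^2)^2}\Big)=2e^{-L/512}.\qedhere
$$
\end{proof}

The second lemma concerns independent vectors only. Call deterministic weights $w_1,\dots,w_\ell\in[0,L]$ \emph{admissible} if at least $\ell/8$ of them equal $1$.

\begin{lemma}\label{llt}
There are a closed ball $B$ centered at the origin, constants $c,C>0$ and a sequence $\varepsilon_\ell\to0$ with the following property. For all admissible weights and all $\bm y\in\RR^d$, with $\bm Z:=\sum_jw_j\bm\Theta_j$ and $\sigma^2:=\sum_jw_j^2$,
$$
c\,e^{-\|\bm y\|^2/(2\sigma^2)}-\varepsilon_\ell\le\sigma^d\,\PP(\bm y+\bm Z\in B)\le C .
$$
\end{lemma}

\begin{proof}
The characteristic function $\varphi$ of $\mu$ satisfies $\log\varphi(\bm t)=-\|\bm t\|^2/2+o(\|\bm t\|^2)$ near $\bm0$. Choose $\eta>0$ with $|\varphi(\bm t)|\le e^{-\|\bm t\|^2/4}$ for $\|\bm t\|\le\eta$. Let $g$ be a real Schwartz function whose Fourier transform $\widehat g$ is supported in $\{\|\bm t\|\le\eta\}$. By Fourier inversion,
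$$
\sigma^d\,\EE g(\bm y+\bm Z)=\frac1{(2\pi)^d}\int e^{\mathrm i\bm t\cdot\bm y/\sigma}\psi(\bm t)\,d\bm t,
\qquad \psi(\bm t):=\widehat g(\bm t/\sigma)\prod_j\varphi(w_j\bm t/\sigma).
$$
Let $\ell\to\infty$ along any sequence of admissible weights. Since $\ell/8\le\sigma^2\le\ell^2$, we have $L/\sigma\to0$, so $\psi(\bm t)\to\widehat g(\bm0)e^{-\|\bm t\|^2/2}$ pointwise. The convergence also holds in $L^1$, for the following reasons.
\begin{itemize}
\item If $\|\bm t\|\le\eta\sigma/L$, then $|\psi(\bm t)|\le\|\widehat g\|_\infty e^{-\|\bm t\|^2/4}$, so dominated convergence applies.
\item If $\eta\sigma/L<\|\bm t\|\le\eta\sigma$, the weights equal to $1$ give $|\psi(\bm t)|\le\|\widehat g\|_\infty\exp(-\eta^2\ell^{3/5}/32)$. This region has volume $O(\ell^d)$.
\item If $\|\bm t\|>\eta\sigma$, then $\psi(\bm t)=0$.
\end{itemize}
Therefore, uniformly in $\bm y$ and in the weights,
\begin{equation}\label{smooth}
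\sigma^d\,\EE g(\bm y+\bm Z)=(2\pi)^{-d/2}e^{-\|\bm y\|^2/(2\sigma^2)}\int g+o(1).
\end{equation}

It remains to find two such functions with $g_-\le\one_B\le g_+$ and $\int g_->0$. Take a nonzero, real, even, smooth function supported in $\{\|\bm t\|\le\eta/2\}$, square its inverse Fourier transform, and convolve the result with a Gaussian density. This gives a strictly positive Schwartz function $h$ with $\widehat h$ supported in $\{\|\bm t\|\le\eta\}$. Choose $r$ with $r^2\int h>\int\|\bm x\|^2h(\bm x)\,d\bm x$, and set
$$
B:=\{\|\bm x\|\le r\},\qquad g_-(\bm x):=\Big(1-\frac{\|\bm x\|^2}{r^2}\Big)\frac{h(\bm x)}{\max h},\qquad g_+:=\frac{h}{\min_Bh}.
$$
Multiplying by a polynomial does not enlarge the support of the Fourier transform, so \eqref{smooth} applies to both $g_-$ and $g_+$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{return}]
We may assume that $\ell$ is large, since \eqref{upper} is trivial for bounded $\ell$ by \eqref{vfacts}. Write $\bm S_n=\bm Y+\bm Z$, where
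$$
\bm Z:=\sum_{i=m+1}^nw_{i,n}\one_{\{w_{i,n}\le L\}}\bm\Theta_i .
$$
Given $\FF_m$ and $\GG$, the vectors $\bm Y$ and $\bm Z$ are independent by \eqref{forest}, and $\bm Z$ is centered. On $\mathcal E$, the weights in $\bm Z$ are admissible and $\sigma^2=V(L)\asymp v$. So Lemma \ref{llt} gives
\begin{equation}\label{both}
c\big(e^{-C\|\bm Y\|^2/v}-C\varepsilon_\ell\big)\le v^{d/2}\,\PP(\bm S_n\in B\mid\FF_m,\GG,\bm Y)\le C\quad\text{on }\mathcal E .
\end{equation}
The event $\mathcal E$ is independent of $\FF_m$, and $\PP(\mathcal E^c)\le Cv^{-d/2}$ by Lemma \ref{small} and $v\le2\ell^2$. This proves \eqref{upper}.

On the event in \eqref{lower}, Lemma \ref{mart} and \eqref{vfacts} give, for a constant $C_2$,
$$
\EE(\|\bm Y\|^2\mid\FF_m)\le\EE(\|\bm S_n\|^2\mid\FF_m)\le C_2Kv .
$$
By Markov's inequality, $\mathcal E\cap\{\|\bm Y\|^2\le2C_2Kv\}$ then has conditional probability at least $1/4$. On this event the left side of \eqref{both} is at least a positive constant depending on $K$, once $\ell\ge\ell_K$. This proves \eqref{lower}.
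\end{proof}

\subsection{Proof of recurrence}

\begin{proposition}\label{rec}
If $d=1$ and $\alpha\le1/2$, or if $d=2$ and $\alpha<1/2$, then $\bm S$ a.s. visits $B$ infinitely often.
\end{proposition}

\begin{proof}
We give a visit at time $n$ the weight $n^{d/2-1}\le1$. Let $p(m,n):=n^{d/2-1}v(m,n)^{-d/2}$. If $\alpha<1/2$, then $1/n\le p(m,n)\le1/(n-m)$, and we set $\Lambda_N:=\log N$. If $\alpha=1/2$ and $d=1$, then $p(m,n)=1/(n\sqrt{\log(n/m)})$, and we set $\Lambda_N:=2\sqrt{\log N}$. In both cases, comparison with an integral shows that
\begin{equation}\label{green}
\sum_{n=m+1}^Np(m,n)\le1+\Lambda_N\quad\text{for all }m,N,
\qquad
\lim_{N\to\infty}\frac1{\Lambda_N}\sum_{n=m+1}^Np(m,n)=1\quad\text{for fixed }m .
\end{equation}

Fix $m\ge1$, and let
$$
\tau_m:=\inf\{n>m:\bm S_n\in B\},\qquad J_N:=\sum_{n=m+1}^Nn^{d/2-1}\one_{\{\bm S_n\in B\}} .
$$
We have $J_N=0$ unless $\tau_m\le N$. On $\{\tau_m=k\}$ with $k\le N$, \eqref{upper} and \eqref{green} give $\EE(J_N\mid\FF_k)\le1+C(1+\Lambda_N)$. Hence
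$$
\EE(J_N\mid\FF_m)\le C(1+\Lambda_N)\,\PP(\tau_m<\infty\mid\FF_m).
$$
On the other hand, $n^{2\alpha}=o(v(m,n))$ as $n\to\infty$. So on $\{Q_m\le K\}$ the bound \eqref{lower} holds for all large $n$, and \eqref{green} gives $\liminf_N\EE(J_N\mid\FF_m)/\Lambda_N\ge c_K$. Combining the two estimates, for all $k\le m$,
$$
\PP(\tau_k<\infty\mid\FF_m)\ge\PP(\tau_m<\infty\mid\FF_m)\ge c_K/C\quad\text{on }\{Q_m\le K\}.
$$
Let $m\to\infty$. By L\'evy's 0-1 law, $\tau_k<\infty$ a.s. on $\{\sup_mQ_m\le K\}$. Since $k$ and $K$ are arbitrary, Lemma \ref{Qbound} completes the proof.
\end{proof}

\subsection{Proof of the escape rate}

\begin{proposition}\label{escape}
If $d=2$ and $\alpha=1/2$, or if $d\ge3$ and $\alpha\le1/2$, then $\log\|\bm S_n\|/\log n\to1/2$ a.s.
\end{proposition}

\begin{proof}
Let $N$ range over the powers of $2$. Doob's inequality and Lemma \ref{mart} give
$$
\EE\max_{n\le N}\|\bm S_n\|^2\le4a_N^2\,\EE\|\bm M_N\|^2\le CN\log N .
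$$
By Markov's inequality and the Borel--Cantelli lemma, $\limsup_n\log\|\bm S_n\|/\log n\le1/2$ a.s.

For the lower bound, fix $\beta\in(0,1/2)$ and $K\ge2$. Constants may now depend on $\beta$ and $K$. Let $N$ be large, and let
$$
\tau:=\inf\{m\ge N:\ \|\bm S_m\|\le N^\beta,\ Q_m\le K\}.
$$
Suppose that $\tau=m\le2N$, and let $n=m+\ell$ with $N^{2\beta}\le\ell\le N$. Then $n\le2m$, so \eqref{vfacts} gives $\ell\le v(m,n)\le2\ell$, and $(n/m)^{2\alpha}\|\bm S_m\|^2\le2N^{2\beta}\le Kv(m,n)$. Thus \eqref{lower} gives $\PP(\bm S_n\in B\mid\FF_m)\ge c\,\ell^{-d/2}$. Summing over $\ell$ and $m$, and then using \eqref{upper} from time $1$, we obtain
$$
c\,\PP(\tau\le2N)\sum_{N^{2\beta}\le\ell\le N}\ell^{-d/2}\le\sum_{n=N}^{3N}\PP(\bm S_n\in B)\le CN\,v(1,N)^{-d/2}.
$$
It follows that
$$
\PP(\tau\le2N)\le\begin{cases}C(\log N)^{-2}&\text{if }d=2\text{ and }\alpha=1/2,\\ CN^{-(1-2\beta)(d/2-1)}&\text{if }d\ge3.\end{cases}
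$$
Both bounds are summable over the powers of $2$. Hence, a.s. on $\{\sup_mQ_m\le K\}$, we have $\|\bm S_m\|>(m/2)^\beta$ for all large $m$. Let $K\to\infty$, using Lemma \ref{Qbound}, and then let $\beta\uparrow1/2$.
\end{proof}

\subsection{Proof of the main theorem}\label{secend}

\begin{proof}[Proof of Theorem \ref{main}]
The covariance matrix $\Sigma$ of $\mu$ is invertible because the walk is genuinely $d$-dimensional. The process $\Sigma^{-1/2}\bm S$ is an SRRW with the same parameter, its step distribution is centered with identity covariance, and $\|\Sigma^{-1/2}\bm S_n\|\asymp\|\bm S_n\|$. So we may assume that $\Sigma$ is the identity. Part (i) is then Proposition \ref{rec}. Part (ii) follows from Proposition \ref{super} and $a_n\asymp n^\alpha$ when $\alpha>1/2$, and from Proposition \ref{escape} when $\alpha\le1/2$.
\end{proof}

\end{document}
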